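\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Area}{{\rm Area}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cW}{{\cal W}}

\begin{document}

\begin{center}
{\Large \bf Gravitational subsystem energies \\ and the null energy condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
When the boundary of a region in a holographic CFT lies on a lightcone, its relative entropy is dual to a gravitational energy. It was asked in arXiv:1802.01585 whether the positivity and monotonicity of this energy can be derived in general relativity. We answer this for the null energy condition, in the nonlinear theory in four or more bulk dimensions, assuming the usual maximin property of extremal surfaces. The energy is bounded below by an explicit non-negative integral of the flux through the horizon of the causal wedge, and it vanishes only if this wedge is locally AdS. On a fixed cone the energy is monotonic, and it is convex under arbitrary deformations of the region, including those that change sign. This strengthens the quantum null energy condition by a conditional mutual information. Monotonicity also holds for nested regions on different cones if one of them is a ball. In general it fails: for every non-spherical region we construct a spacetime obeying the null energy condition in which a smaller region has a larger energy.
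\end{abstract}

\section{Introduction}

In a holographic conformal field theory, the inequalities of quantum information theory become statements about the dual spacetime. Some of them are theorems of classical gravity. For example, strong subadditivity of the entropy computed by the HRRT formula \cite{RT,HRT} follows from the null energy condition (NEC) \cite{Wall}. Others may be additional conditions that a spacetime must meet in order to describe a quantum state.

For the inequalities obeyed by relative entropy, the relation to bulk energy conditions has been studied in perturbation theory and in symmetric spacetimes \cite{BCHM,LMOS,LRSV,LV}. In a general spacetime, the relative entropy of a ball equals a vacuum-subtracted gravitational energy $\Delta H_\xi$ \cite{LLOSV}. Neuenfeld, Saraswat and Van Raamsdonk \cite{NSV}, using the modular Hamiltonians of \cite{CTT}, extended this to every region $A$ whose boundary lies on the lightcone of a point $p$. They concluded that this energy, which we call $E(A)$, is positive and monotonic in any spacetime that has a CFT dual. They asked whether these properties follow from an energy condition, and for an explicit gravitational form of the first variation of $E$. Here we answer both questions for the NEC, under the assumptions listed in section 2.

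Our method, set out in section 3, is to compare the HRRT surface with a cross section of a null hypersurface. Light rays lose area by focusing, and they are also deflected across the cutoff near the AdS boundary. The deflection reproduces the modular Hamiltonian, so the focusing bounds the energy. In section 4 we obtain
\be
\label{main1}
E(A)\ \ge\ \frac{1}{4G_N}\int_{H^{d-1}} d\mu\,\left(1-e^{-\cF}\right).
\ee
The integral runs over the bulk light rays ending at $p$, which form a hyperbolic space. The quantity $\cF\ge0$ is the boost-weighted flux of matter and gravitational radiation across the part of the ray that bounds the causal wedge.

In section 5 we compare two arbitrary regions on the same cone. The first variation of $E$ is a time delay between the HRRT surface and the bulk lightcone. Moreover, $E$ is a convex functional of the inverse radius $1/f(\Omega)$ of the region. The quantum null energy condition (QNEC) gives convexity along nested families of regions, whereas our result allows the regions to cross. In section 6 we show that $E(A)=0$ forces the causal wedge of $A$ to be locally AdS.

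Section 5 also proves monotonicity for nested regions whose cones have opposite time orientation, which includes all cases where one region is a ball. In section 7 we show that it fails in the remaining case. Thus the positivity and monotonicity constraints for balls \cite{LLOSV} all follow from the NEC, but those for cone regions do not.

The closest earlier works are the following. Koeller and Leichenauer derived the QNEC from entanglement wedge nesting \cite{KL}. Akers, Koeller, Leichenauer and Levine derived infinitesimal monotonicity on a null plane from the inclusion of the causal wedge in the entanglement wedge \cite{AKLL}. Together with \cite{Wall}, these results already account for monotonicity on a fixed cone, and so point to the sign of $E$. We use the argument of \cite{AKLL} in section 5.1. Bunting, Fu and Marolf \cite{BFM} found that the flow of horizon generators through the cutoff is fixed by the boundary stress tensor, and deduced a coarse-grained second law. Near-boundary rays were also used in \cite{KW}. Our area comparisons combine this idea with those of \cite{Wall}. To our knowledge, the nonlinear bound (\ref{main1}), convexity for crossing regions, rigidity, and the counterexample are new.

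\section{Background}

\subsection{Cone regions and their energies}

We take the boundary dimension to be $d\ge3$ and set the AdS radius to one. Near the boundary the metric is
\be
\label{FG}
g=z^{-2}\bar g,\qquad \bar g=dz^2+\left(\eta_{\mu\nu}+z^d\,\Gamma_{\mu\nu}(x)+o(z^d)\right)dx^\mu dx^\nu ,
\ee
and $\langle T_{\mu\nu}\rangle=\frac{d}{16\pi G_N}\Gamma_{\mu\nu}$. We write $X=(x^\mu,z)$, and a dot denotes the flat product on $\mathbb R^{1,d}$. Place $p$ at the origin. In pure AdS its past lightcone is
\be
X=s\,N(n),\qquad N(n)=(-1,\ \cos\theta\;\Omega,\ \sin\theta),\qquad s>0,
\ee
where $n=(\theta,\Omega)$ ranges over a hemisphere and $\Omega\in S^{d-2}$.

A cone region $A$ has its boundary at $\theta=0$, $s=f_A(\Omega)$, with $f_A$ smooth and positive. In terms of boundary causal sets, its open domain of dependence is $D_A=I^-(p)\setminus J^-(\partial A)$. Regions on future cones are defined by time reversal, and all our results apply to them too. A ball is a region of both kinds, with domain $D(q,p)=I^+(q)\cap I^-(p)$.

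We need two results from \cite{NSV}. First, the HRRT surface $\tilde A_0$ in pure AdS lies on the bulk cone at $s=f_A(n)=f_A(\Omega)+O(\theta^2)$, where
\be
\label{linear}
\partial_a\left(\frac{\sqrt\gamma\,\gamma^{ab}}{\sin^2\theta}\,\partial_b\frac1{f_A}\right)=0,\qquad \gamma=\frac{d\theta^2+\cos^2\theta\,d\Omega^2}{\sin^2\theta}.
\ee
Its induced metric is the hyperbolic metric $\gamma$, with area element
\be
d\mu=\frac{\cos^{d-2}\theta}{\sin^{d-1}\theta}\,d\theta\,d\Omega .
\ee
Second, in a general spacetime with HRRT surface $\tilde A$, the energy $\Delta H_\xi$ is
\be
\label{defE}
E(A)=K_A-\frac{\Delta\Area(A)}{4G_N},\qquad
\Delta\Area(A)=\lim_{\epsilon\to0}\left[\Area_\epsilon(\tilde A)-\Area_\epsilon(\tilde A_0)\right].
\ee
Here $\Area_\epsilon$ omits the region $z\le\epsilon$, and the modular energy is
\be
\label{defK}
4G_NK_A=\frac d2\int d\Omega\int_0^{f_A}ds\;s^{d-1}\left(1-\frac s{f_A}\right)\Gamma_{NN},
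\ee
with $\Gamma_{NN}=\Gamma_{\mu\nu}N^\mu N^\nu$ evaluated on the boundary cone. These expressions involve only the metric.

\subsection{Assumptions on the spacetime}

We make three assumptions.
\begin{itemize}
\item[(i)] The NEC holds: $R_{kk}\equiv R_{ab}k^ak^b\ge0$ for all null $k$. The conformal completion is globally hyperbolic, with compact Cauchy slices.
\item[(ii)] The expansion (\ref{FG}) holds, with $\Gamma_{\mu\nu}$ conserved and traceless. The modular energy of a ball is then the same on either of its cones.
\item[(iii)] Each cone region has a smooth HRRT surface $\tilde A$, lying on a smooth Cauchy slice that is $C^1$ and spacelike up to the conformal boundary. There it bounds a homology region $V_A$, and it has least area among the boundaries of regions that agree with $V_A$ near the conformal boundary. Near that boundary it takes the form
\be
\label{expansion}
X(n)=f_A(n)N(n)+z^d\,a(\Omega)+o(z^d),
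\ee
where the corrections are in the $x^\mu$ directions.
\end{itemize}
Remainders are understood to keep their order under $z\partial_z$ and under derivatives along the boundary. The minimizing property in (iii) is the maximin characterization of the HRRT surface \cite{Wall}. Equation (\ref{expansion}) is the standard statement that the terms preceding $z^d$ are fixed by $\partial A$ \cite{GW,KL}. We do not address existence or regularity of these surfaces and slices.

We also use the theorem of \cite{HHLR} (see also \cite{Wall}). Under the NEC, any extremal surface homologous to $A$ on a Cauchy slice divides the spacetime into its causal future, its causal past, and the domains of dependence of the two sides of the slice. These four sets meet the conformal boundary in $J^\pm(\partial A)$, $D_A$ and $D_{A^c}$.

It follows that such a surface avoids $I^-(D_A)=I^-(p)$. Further, let $\cW_A=D(V_A)$ be the entanglement wedge and $P_A=I^-(\cW_A)$ its past. Then both $P_A$ and $I^-(p)\subset P_A$ meet the conformal boundary exactly in the boundary past of $p$.

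\section{Comparing the HRRT surface with a null hypersurface}

Let $A$ and $B$ be regions on the past cone of $p$, and let $\Sigma$ be the slice on which $\tilde B$ is minimal. Let $P$ be either $I^-(p)$ or $P_A$. In this section we show that
\be
\label{compare}
\Area_\epsilon(\tilde B)\le\Area_\epsilon(\Sigma\cap\partial P)+O(\epsilon),
\ee
and we estimate the right side.

\subsection{Focusing}

The achronal hypersurface $\partial P$ is ruled by null geodesics. For $P=I^-(p)$ these end at $p$, and we label them by their direction $n$ there, with measure $d\nu=d\mu$. For $P=P_A$ they are normal to $\tilde A$, running toward $A$ in the future and away from $A$ in the past. We then label them by points of $\tilde A$, and $d\nu$ is the area element of $\tilde A$.

Write the area element of a cross section as $\cJ d\nu$. At a given point of a generator, it does not depend on how the cross section is tilted. Let $\lambda$ be a future-directed affine parameter, and let $\Theta$ and $\sigma_{ab}$ be the expansion and shear. The Raychaudhuri equation reads
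\be
\frac{d^2}{d\lambda^2}\log\cJ=-\varrho,\qquad \varrho=\frac{\Theta^2}{d-1}+\sigma_{ab}\sigma^{ab}+R_{kk}\ \ge0 .
\ee

For $P_A$ we have $\cJ=1$ and $\Theta=0$ on $\tilde A$. For $I^-(p)$ the same values are reached at $p$, where $\lambda\to\infty$. To see this, note that $\bar g$ is $C^2$ up to the boundary. If $s$ is its affine parameter, the $\bar g$ area element of the cone is $s^{d-1}(1+O(s^2))$ times that of the round hemisphere, while $z=s\sin\theta\,(1+O(s^2))$. Hence $\log\cJ=O(s^2)$ and $\Theta=-z^2\partial_s\log\cJ\to0$. Integrating twice gives, on the cone,
\be
\label{logJ}
-\log\cJ(\lambda_1)=\int_{\lambda_1}^\infty(\lambda-\lambda_1)\,\varrho\;d\lambda .
\ee

A generator leaves $\partial P$ no later than its first focal point. We set $\cJ=0$ beyond the point where it leaves. In both cases $0\le\cJ\le1$, and $\cJ$ is non-increasing away from $\tilde A$ or $p$.

\subsection{Matching at the cutoff}

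Near the boundary, (\ref{expansion}) lets us label the generators of $\partial P_A$ by $n$ as well. Call a generator grazing if $\theta<\theta_0$, for a small fixed $\theta_0$. In appendix A we show that grazing generators obey
\be
\label{graze}
x^\mu=sN^\mu+O(\theta^d),\qquad z=s\sin\theta\left[1+\theta^{d-2}\kappa(s,\Omega)+o(\theta^{d-2})\right],
\ee
uniformly for $s$ in compact subsets of $(0,\infty)$. We write $\kappa_p$ and $\kappa_A$ for the two cases. The first is
\be
\label{kappap}
\kappa_p(s,\Omega)=\frac d2\int_0^s ds'\,s'^{\,d-1}\left(1-\frac{s'}s\right)\Gamma_{NN},
\qquad\text{so that}\qquad
\int d\Omega\;\kappa_p(f_B,\Omega)=4G_NK_B .
\ee

We first check that a grazing generator crosses $\Sigma$ within coordinate distance $O(\theta^d)$ of $\tilde B$. At $s=f_B(n)$ it differs from the point of $\tilde B_0$ with the same label by $O(\theta^d)$ in $x^\mu$ and by $O(\theta^{d-1})$ in $z$. Along $\tilde B_0$ we have $\partial x^\mu/\partial z=O(\theta)$. Sliding along $\tilde B_0$ therefore removes the difference in $z$ at a cost $O(\theta^d)$ in $x^\mu$. By (\ref{expansion}), the generator is then within $O(\theta^d)$ of $\tilde B\subset\Sigma$. It is uniformly transverse to $\Sigma$, so it crosses at
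\be
\label{cross}
s=f_B(n)+O(\theta^d).
\ee

Next, sufficiently near the conformal boundary, $\Sigma\cap\partial P$ contains only points of grazing generators. Otherwise a limit of non-grazing generators would be a causal curve in $\partial P$ joining a bulk point to $\partial B$. Continue this curve along a generator of the boundary cone. It remains in the achronal set $\partial P$, so it is an unbroken null geodesic. This is impossible, since a geodesic of $\bar g$ tangent to $z=0$ stays in $z=0$.

The regions $V_B$ and $\Sigma\cap P$ agree on the conformal boundary, and near it neither has an edge farther than $O(z^d)$ from $\tilde B$. At $z=\epsilon$ they can thus differ only in a strip of width $O(\epsilon^d)$, whose area is $O(\epsilon^d\epsilon^{1-d})=O(\epsilon)$. Now apply the minimizing property to the region that equals $V_B$ for $z\le\epsilon$ and $\Sigma\cap P$ elsewhere. This gives (\ref{compare}). The argument also applies if $\Sigma\cap P$ is modified away from the conformal boundary.

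\subsection{Counting generators}

Let $L_\epsilon$ be the set of all generators except the grazing ones that cross $\Sigma$ at $z\le\epsilon$. Let $\cJ_\Sigma$ be the value of $\cJ$ at the crossing, or zero if there is none. No generator crosses twice, so
\be
\label{areaformula}
\Area_\epsilon(\Sigma\cap\partial P)\le\int_{L_\epsilon}\cJ_\Sigma\,d\nu=\nu(L_\epsilon)-\int_{L_\epsilon}(1-\cJ_\Sigma)\,d\nu .
\ee

In pure AdS the edge of $L_\epsilon$ is at the angle $\theta_\epsilon(\Omega)$ where $f_B(n)\sin\theta=\epsilon$. By (\ref{graze}) and (\ref{cross}), the edge is now shifted by $-\theta_\epsilon^{d-1}[\kappa(f_B,\Omega)+o(1)]$. Since $d\mu\approx\theta^{1-d}d\theta\,d\Omega$, this shift makes a finite contribution. For $P=I^-(p)$ we get
\be
\label{countp}
\nu(L_\epsilon)=\Area_\epsilon(\tilde B_0)+4G_NK_B+o(1).
\ee

For $P=P_A$, the sets $L_\epsilon$ and $\tilde A\cap\{z>\epsilon\}$ differ only where $\theta$ is of order $\epsilon$. There (\ref{FG}) and (\ref{expansion}) give $d\nu=(1+O(\epsilon^{d-1}))d\mu$. We may therefore compute the difference of their areas with $d\mu$, making an error $O(\epsilon)$. The result is
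\be
\label{countA}
\nu(L_\epsilon)=\Area_\epsilon(\tilde B_0)+\Delta\Area(A)+\int d\Omega\;\kappa_A(f_B,\Omega)+o(1).
\ee

\section{A lower bound on the energy from the horizon flux}

We now prove (\ref{main1}). Let $\lambda_0(n)$ be the affine parameter at which the generator with label $n$ enters $I^+(D_A)$ on its way to $p$, and define
\be
\label{defF}
\cF(n)=\int_{\lambda_0}^\infty d\lambda\,(\lambda-\lambda_0)\left(\frac{\Theta^2}{d-1}+\sigma_{ab}\sigma^{ab}+R_{kk}\right).
\ee
We set $\cF=\infty$ if the segment $\lambda>\lambda_0$ does not lie entirely on $\partial I^-(p)$. By (\ref{logJ}), $e^{-\cF}$ is the infimum of $\cJ$ on the part of the generator inside $I^+(D_A)$.

Setting $B=A$ in (\ref{compare}), (\ref{areaformula}) and (\ref{countp}) already gives $4G_NE(A)\ge\int(1-\cJ_\Sigma)\,d\mu\ge0$. To remove the dependence on $\Sigma$, we adapt the comparison of causal and extremal surfaces in \cite{Wall}.

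Let $Q\subset D_A$ be a finite nonempty set, and let $\cJ_Q(n)$ be the infimum of $\cJ$ on the part of the generator inside $I^+(Q)$. The compact set $\Sigma\cap J^+(Q)$ lies in $V_A$, so it meets the conformal boundary inside $I^-(p)$. We may thus use the region $\Sigma\cap\left(I^-(p)\cup I^+(Q)\right)$ in (\ref{compare}). Its boundary is contained in the union of
\be
C_1=\Sigma\cap\partial I^-(p)\setminus I^+(Q),\qquad C_2=\Sigma\cap\partial I^+(Q)\setminus J^-(p).
\ee

A generator followed from $p$ to a point of $C_1$ has already left $I^+(Q)$. Hence $\cJ_\Sigma\le\cJ_Q$ on $C_1$.

A point $y\in C_2$ lies on a generator of $\partial I^+(Q)$ that starts at a point of $Q\subset I^-(p)$. Let $x$ be the last point of this generator in $J^-(p)$. By the time reverse of section 3.1, the area element of this congruence at $y$ is at most its value at $x$. Distinct generators have distinct points $x$, since generators cannot cross and then remain on $\partial I^+(Q)$. So the area of $C_2$ is at most the area of the set of points $x$.

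Each such $x$ also lies on a generator of $\partial I^-(p)$, with some label $n$. The two generators have different directions at $x$, since otherwise $y$ would be in $J^-(p)$. This has two consequences. First, the generator $n$ is transverse to $\partial I^+(Q)$ at $x$, so the points $x$ are covered by countably many smooth cross sections of the congruence from $p$. Second, the generator $n$ enters $I^+(Q)$ exactly at $x$, so the area element of these cross sections is $\cJ_Q\,d\mu$.

As $x$ is in the past of $\Sigma$, the generator $n$ crosses $\Sigma$ inside $I^+(Q)$. It was therefore not counted in $C_1$, and it belongs to $L_\epsilon$ for small $\epsilon$. Adding the two pieces and using (\ref{countp}),
\be
\Area_\epsilon(\tilde A)\le\Area_\epsilon(\tilde A_0)+4G_NK_A-\int_{L_\epsilon}(1-\cJ_Q)\,d\mu+o(1).
\ee
Let $\epsilon\to0$, and then let $Q$ increase to a dense subset of $D_A$, so that $\cJ_Q$ decreases to $e^{-\cF}$. Monotone convergence gives (\ref{main1}).

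For weak fields, Einstein's equations turn the right side of (\ref{main1}) into
\be
2\pi\int d\mu\int_{\lambda_0}^\infty d\lambda\,(\lambda-\lambda_0)\left(T^{\rm bulk}_{kk}+\frac{\sigma_{ab}\sigma^{ab}}{8\pi G_N}\right).
\ee
For a ball this is the canonical energy written as a horizon flux \cite{HW}, which is the leading term of $E$ \cite{LV}. The coefficient in (\ref{main1}) is therefore optimal. For strong fields, the bound says in particular that the rays which meet a caustic on the horizon inside $I^+(D_A)$ fill a hyperbolic volume of at most $4G_NE(A)$.

\section{Monotonicity and convexity}

In this section we show that any two regions on the same cone, nested or not, satisfy
\be
\label{main2}
E(B)\ \ge\ E(A)+\int d\Omega\;\cS_A\,f_A^2\left(\frac1{f_A}-\frac1{f_B}\right)+\frac1{4G_N}\int_{\tilde A}(1-\cJ_\Sigma)\,d\nu ,
\ee
where $\cS_A(\Omega)\ge0$ is independent of $B$. The last term is non-negative. It measures the area lost by the null normals of $\tilde A$ on their way to the slice $\Sigma$ containing $\tilde B$.

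\subsection{The first variation as a time delay}

Let $r^+=t+\sqrt{\vec x^{\,2}+z^2}$, which vanishes on the lightcone in pure AdS. By (\ref{expansion}), on $\tilde A$ we have
\be
r^+=u_A(\Omega)\,z^d+o(z^d),\qquad u_A=N\cdot a .
\ee
Appendix A shows that the grazing rays from $p$ sweep out the hypersurface
\be
\label{up}
r^+=u_p(s,\Omega)\,z^d+o(z^d),\qquad u_p=-\frac1{2s^d}\int_0^sds'\,s'^{\,d}\,\Gamma_{NN}.
\ee
Define
\be
\label{defS}
\cS_A(\Omega)=\frac{d}{4G_N}\,f_A^{d-2}\left[u_A(\Omega)-u_p(f_A,\Omega)\right].
\ee
A point lying earlier than the hypersurface (\ref{up}) at fixed $(\vec x,z)$ is in $I^-(p)$, which $\tilde A$ avoids. Hence $\cS_A\ge0$. This is the cone version of the argument in \cite{AKLL}.

The same quantity sets the direction of the null normals to $\tilde A$. We show in appendix A that
\be
\label{kappaA}
\kappa_A(s,\Omega)=\kappa_p(s,\Omega)-\kappa_p(f_A,\Omega)-4G_N\,\cS_A\,f_A^2\left(\frac1{f_A}-\frac1s\right).
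\ee
Combining (\ref{compare}), (\ref{areaformula}) and (\ref{countA}) and letting $\epsilon\to0$ gives
\be
\Delta\Area(B)\le\Delta\Area(A)+\int d\Omega\;\kappa_A(f_B,\Omega)-\int_{\tilde A}(1-\cJ_\Sigma)\,d\nu .
\ee
By (\ref{kappap}), the first two terms of (\ref{kappaA}) integrate to $4G_N(K_B-K_A)$. This proves (\ref{main2}).

We did not connect $\tilde A$ to $\tilde B$ by a family of extremal surfaces, so (\ref{main2}) holds across phase transitions. Where $E$ is differentiable, applying it to both signs of a small deformation gives $\delta E=\int d\Omega\,\cS_A\,\delta f_A$. Thus (\ref{defS}) is the differential quantity sought in \cite{NSV}.

\subsection{Nested regions}

If $A$ and $B$ lie on the same cone and $f_A\le f_B$, both integrals in (\ref{main2}) are non-negative, so $E(A)\le E(B)$.

Now suppose that $D_A\subset D_B$, with $\partial A$ on the future cone of $q$ and $\partial B$ on the past cone of $p$. Then
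\be
D_A\subset D(q,p)\subset D_B .
\ee
The ball in the middle shares one cone with $A$ and the other with $B$, so again $E(A)\le E(B)$. The time-reversed case is identical. Since a ball can be given either orientation, monotonicity holds for any nested pair in which one region is a ball.

\subsection{Crossing regions}

Regard $E$ as a functional of $w=1/f$. Equation (\ref{main2}) says that at each $w_A$ there is an affine functional which equals $E$ there and lies below it everywhere. Hence $E$ is convex. Explicitly, for any $A$ and $B$ on the cone and $0\le\tau\le1$,
\be
\label{convex}
w_C=(1-\tau)w_A+\tau w_B\qquad\Longrightarrow\qquad E(C)\le(1-\tau)E(A)+\tau E(B).
\ee
This follows by applying (\ref{main2}) from $C$ to $A$ and from $C$ to $B$, and taking the weighted sum, in which the terms containing $\cS_C$ cancel.

The conformal map from the cone to a null plane makes $w$ an affine parameter. For nested regions, (\ref{convex}) is then the integrated QNEC \cite{KL,CF}. The QNEC and strong subadditivity make the second variation of $E$ non-negative on pairs of non-negative deformations, like a matrix with non-negative entries. Equation (\ref{convex}) makes it positive semidefinite, which is a separate property. Near AdS, this second variation was related to bulk null energy in \cite{LLS,KKL}.

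To see what is gained, let $A$ and $B$ be enlargements of a common region in two disjoint angular sectors, and take $\tau=1/2$. Then $C$ is also the midpoint of $A\cap B$ and $A\cup B$. In the combination $E(A\cup B)+E(A\cap B)-E(A)-E(B)$, the modular energies cancel by (\ref{defK}), and the vacuum entropies cancel by the Markov property \cite{CTT,NSV}. In terms of the HRRT entropy $S$, (\ref{convex}) becomes
\be
E(A\cup B)+E(A\cap B)-2E(C)\ \ge\ S(A)+S(B)-S(A\cup B)-S(A\cap B).
\ee
The QNEC says only that the left side is non-negative. The right side is a conditional mutual information, which is itself non-negative.

\section{Regions with vanishing energy}

We next show that if $E(A)=0$, the causal wedge $I^+(D_A)\cap I^-(D_A)$ has constant curvature $-1$. No equation of motion for the matter is needed.

Let $x$ be a bulk point of the causal wedge, so that $x\in I^+(q)\cap I^-(p)$ for some $q\in D_A$. For any $p'\in D(q,p)$ we have $D(q,p')\subset D_A$. By sections 4 and 5.2, this ball has zero energy. Then (\ref{main1}) gives $\cF=0$ for almost every ray ending at $p'$, so $\Theta$ and $\sigma_{ab}$ vanish on the part of such a ray inside $I^+(q)$. Their evolution equations give
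\be
\label{tidal}
R_{abcd}\,e^ak^be^ck^d=0\qquad\text{for all } e \text{ orthogonal to the tangent } k .
\ee
By continuity, (\ref{tidal}) holds inside $I^+(q)$ on every ray ending at $p'$.

Consider the points $p'\in D(q,p)\cap\partial I^+(x)$, which form part of the lightcone cut of $x$ \cite{EH}. Each is joined to $x$ by a null geodesic. Since $q\notin J^+(x)$ and $p\in I^+(x)$, every boundary line parallel and close to the segment from $q$ to $p$ contains such a point. These points therefore have positive $(d-1)$-dimensional measure.

Bulk geodesics reach the boundary transversally, so the endpoint is a $C^1$ function of the direction at $x$. Hence (\ref{tidal}) holds at $x$ for a set of null directions of positive measure in $S^{d-1}$. The condition is real analytic in the direction, so it holds for all of them.

A Lorentzian curvature tensor that vanishes on all degenerate planes has constant sectional curvature \cite{ONeill}. By Schur's lemma this curvature is locally constant in the wedge. Every point of the wedge is connected within it to the conformal boundary, where the curvature tends to $-1$. This proves the claim.

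\section{Failure of monotonicity between different cones}

Section 5.2 leaves out two non-spherical regions whose cones have the same orientation and different tips. Let $B$ be any cone region that is not a ball. We construct a spacetime obeying (i) and (ii), and a cone region $A$, such that
\be
\label{violation}
\overline{D_A}\subset D_B,\qquad E(B)=0<E(A).
\ee
The idea is to place matter in the gap between the causal and entanglement wedges of $B$.

\subsection{Choice of the smaller region}

We begin in pure AdS, where we claim that $\tilde B_0$ has no bulk point in $J^+(\overline{D_B})$. Let $q\in\overline{D_B}$. If $q$ is on the cone of $p$, its causal future contains no bulk point of that cone. Otherwise, $sN(n)\in J^+(q)$ exactly when
\be
s\le f_q(n),\qquad \frac1{f_q}=\frac{2N\cdot q}{q\cdot q}.
\ee
Both $1/f_q$ and $1/f_B$ solve (\ref{linear}), and $f_q\le f_B$ at $\theta=0$. They are not identical, because $B$ is not a ball. The strong maximum principle gives $f_q<f_B$ for all $\theta>0$, which proves the claim.

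Now shrink $B$ by a slight dilation about $p$. The closure of the new domain of dependence is disjoint from $J^-(\partial B)$. A sufficiently small translation into the past then produces a region $A$ with $\overline{D_A}\subset D_B$.

The corresponding isometry maps $\tilde B_0$ to $\tilde A_0\subset I^-(p)$. Since $J^+(\overline{D_B})$ is closed, if both steps are small there is a point $y\in\tilde A_0$ outside it. Choose $y'$ slightly to the future of $y$, so that
\be
\label{yprime}
y\in I^-(y'),\qquad y'\in I^-(p),\qquad y'\notin J^+(\overline{D_B}).
\ee

\subsection{The spacetime}

Let $M$ be the part of global AdS to the future of the point where the past-directed timelike geodesics from $y'$ first refocus. It is globally hyperbolic, and its conformal boundary consists of the boundary points outside $J^-(y')$. The discarded part of AdS lies in $J^-(y')$ and stays away from $y'$. For $y'$ close to $y$, it is therefore disjoint from $\overline{D_B}$, $\tilde B_0$ and $\tilde A_0$.

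On $M\cap I^-(y')$ let $\psi=1-\cos\tau$, where $\tau\in(0,\pi)$ is the proper time to $y'$. Since $\cos\tau$ is linear in the embedding coordinates of AdS, $\nabla_a\nabla_b\psi$ is proportional to the AdS metric $g_0$. Choose a smooth convex function $\chi$ that vanishes for $\psi\le\frac12\psi(y)$ and has $\chi''>0$ beyond that value. Let $\phi=\chi(\psi)$ in $I^-(y')$ and $\phi=0$ elsewhere. This function is smooth and non-negative. For $\alpha>0$, define
\be
\label{example}
g=\frac{g_0}{(1+\alpha\phi)^2}.
\ee
The causal structure is unchanged, and $g=g_0$ near every point of the conformal boundary. The conformal transformation of the Ricci tensor gives
\be
R_{kk}=\frac{(d-1)\,\alpha\,k^ak^b\nabla_a\nabla_b\phi}{1+\alpha\phi}=\frac{(d-1)\,\alpha\,\chi''\,(k^a\nabla_a\psi)^2}{1+\alpha\phi}\ \ge0
\ee
in $I^-(y')$, and $R_{kk}=0$ elsewhere. Thus (i) and (ii) hold exactly, with $\Gamma_{\mu\nu}=0$ and $K_A=K_B=0$.

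\subsection{The two energies}

The metric has been changed only inside $I^-(p)$, so $\tilde B_0$ is still extremal and has the same area. By the theorem quoted in section 2.2, every competing extremal surface also avoids $I^-(p)$, and so is an extremal surface of pure AdS. Hence $\tilde B_0$ is still the HRRT surface, and $E(B)=0$.

On $\tilde A_0$, the function $\phi$ has compact support and is positive at $y$. The lightcone containing $\tilde A_0$ has no expansion or shear, so the second fundamental form of $\tilde A_0$ points along one null normal. In a parallel null frame its Jacobi operator is then triangular, with diagonal entries $-\nabla^2+d-1$ on $H^{d-1}$, and is invertible on decaying displacements. By the implicit function theorem, the surface persists for small $\alpha$. Its displacement does not affect the area at first order, and the HRRT area is at most the area of this surface. Therefore
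\be
\label{EA}
E(A)\ \ge\ \frac{(d-1)\,\alpha}{4G_N}\int_{\tilde A_0}\phi\;d\mu+O(\alpha^2)\ >0
\ee
for small $\alpha$. This proves (\ref{violation}).

The point $y$ lies in the entanglement wedge of $B$, and $R_{kk}>0$ there. So for non-spherical regions the result of section 6 cannot be extended from the causal wedge to the entanglement wedge. The spacetime (\ref{example}) is incomplete in the past. Appendix B gives a perturbative version that is close to global AdS for all time.

\section{Discussion}

For balls, and for regions on a fixed cone, the NEC implies the positivity and monotonicity predicted by the CFT, in the stronger forms (\ref{main1}) and (\ref{main2}). For regions on different cones, monotonicity of relative entropy excludes spacetimes that the NEC allows.

The matter in section 7 disappears before it reaches the past lightcone of $y'$. This violates the dominant energy condition, by the conservation theorem of \cite{HE}. We have not determined whether that condition, or some other requirement that matter propagate causally, gives monotonicity in all cases. Our arguments also use the spacetime up to the tip of the cone, and a proof from initial data alone remains open.

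The convexity property (\ref{convex}) can be stated for the relative entropy in any CFT, but we have derived it only for classical holographic states. It would be useful to know whether it holds in general. If it does not, it provides a test for the existence of a classical dual obeying the NEC.

\appendix

\section{Light rays near the AdS boundary}

Null geodesics of $g$ are null geodesics of $\bar g$. With dots over a symbol denoting derivatives in the affine parameter $s$ of $\bar g$, equation (\ref{FG}) gives
\be
\ddot z=\frac d2\,z^{d-1}\,\Gamma_{\mu\nu}\dot x^\mu\dot x^\nu+o(z^{d-1}),\qquad \ddot x^\mu=O(z^d)+O(z^{d-1}\dot z).
\ee
Since $d-1\ge2$, a solution that starts with $z,\dot z=O(\theta)$ keeps these orders on any bounded interval when $\theta$ is small. Substituting back and integrating twice, we obtain (\ref{graze}) with
\be
\label{kappaODE}
\partial_s^2(s\kappa)=\frac d2\,s^{d-1}\,\Gamma_{NN},
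\ee
provided the initial position and velocity have the form (\ref{graze}).

For rays from $p$ we have $X(0)=0$ and $\dot X(0)=N$. Then $s\kappa_p$ and its derivative vanish at $s=0$, which gives (\ref{kappap}). Write $X=sN+\delta X$. Both $\delta X$ and $\delta\dot X$ are $O(\theta^{d-1})$, so their squares are $o(\theta^d)$. The null condition and the definition of $r^+$ give
\be
2N\cdot\delta\dot X=-\theta^ds^d\,\Gamma_{NN}+o(\theta^d),\qquad r^+=N\cdot\delta X+o(\theta^d).
\ee
Integrating the first equation yields (\ref{up}). Differentiating (\ref{kappap}) also shows that
\be
\label{slopep}
\partial_s\kappa_p=-d\,s^{d-2}\,u_p .
\ee

A null normal to $\tilde A$ starts at the point (\ref{expansion}), where we set $s=f_A(n)$. Write its tangent as $N+\delta N$, normalized by $\delta N^t=0$. The tangents to $\tilde A$ are
\be
\partial_aX=f_A\,\partial_aN+N\,\partial_af_A+\partial_a\left(z^d\,a(\Omega)+o(z^d)\right).
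\ee
We have $N\cdot N=N\cdot\partial_aN=0$, and the spatial parts of $N$ and $\partial_aN$ form a basis. The null and orthogonality conditions thus determine $\delta N=O(\theta^{d-1})$. The null condition gives $N\cdot\delta N=O(\theta^d)$, and orthogonality in the $\Omega$ directions gives $\partial_\Omega N\cdot\delta N=O(\theta^d)$. In the $\theta$ direction, where $\partial_\theta z=f_A+O(\theta)$, we find
\be
\partial_\theta N\cdot\delta N=-d\,z^{d-1}u_A+o(\theta^{d-1}).
\ee
Since $\partial_\theta N=(0,-\sin\theta\,\Omega,\cos\theta)$, it follows that $\delta N^\mu=O(\theta^d)$ and $\delta N^z=-d\,z^{d-1}u_A+o(\theta^{d-1})$. The initial data therefore have the form (\ref{graze}), with
\be
\label{slopeA}
\kappa_A=0,\qquad \partial_s\kappa_A=-d\,f_A^{d-2}\,u_A\qquad\text{at } s=f_A .
\ee

Both $\kappa_p$ and $\kappa_A$ solve (\ref{kappaODE}), so $\kappa_p-\kappa_A$ is an affine function of $1/s$. At $s=f_A$ its value is $\kappa_p(f_A,\Omega)$, and by (\ref{slopep}) and (\ref{slopeA}) its $s$ derivative is $4G_N\cS_A$. This gives (\ref{kappaA}).

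\section{A counterexample close to global AdS}

Here we remove the past incompleteness of (\ref{example}). We use the usual assumption of holographic perturbation theory, that in a slightly perturbed AdS the HRRT surfaces are perturbations of the vacuum ones.

By (\ref{yprime}), $J^-(y')\cap\overline{\cW_B}$ is a compact subset of the bulk. Multiply $\phi$ by a cutoff function that equals one near this set and is supported close to it. The metric perturbation now has compact support in global AdS. At first order in $\alpha$, it can violate the NEC only on a compact set $Z\subset I^-(\tilde B_0)$ disjoint from $\overline{\cW_B}$.

Each point of $Z$ lies on a timelike geodesic that crosses a Cauchy slice through $\tilde B_0$ outside $\overline{V_B}$, and so misses $\overline{\cW_B}$. Cover $Z$ by finitely many open tubes around such geodesics, thin enough that their closures also miss $\overline{\cW_B}$.

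Fill each tube with a perfect fluid that is static in global coordinates centered on its geodesic. Its density $\rho$ and pressure $\Pi$ are given by
\be
\rho+\Pi=\alpha\,b(r),\qquad \Pi(r)=\alpha\int_r^\infty\frac{r'\,b(r')}{1+r'^2}\,dr',
\ee
where $b$ is smooth, positive inside the tube and zero outside. This source is conserved in AdS and has $T_{kk}>0$ in the tube. It produces a smooth linearized metric, which is linearized Schwarzschild-AdS outside the tube. For large enough $b$, the sum of all these perturbations obeys the NEC at first order.

Finally, add one more fluid with $b=\delta\,(1+r^2)^{-(d+1)/2}$ and $\delta>0$. For null vectors of unit energy in the static orthonormal frame, the first-order part of $R_{kk}$ is now at least a constant times $\alpha\delta\,(1+r)^{-d-1}$. The higher orders are $O(\alpha^2(1+r)^{-2d})$. This is uniform in time, since the perturbation is periodic in time outside a compact set. For small $\alpha$, the metric obtained by adding the perturbations to $g_0$ therefore obeys the NEC exactly.

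The fields of the tubes solve the linearized vacuum equations on $\overline{\cW_B}$. By the first law for cone regions \cite{NSV}, they contribute to neither energy at first order. Hence $E(B)=O(\alpha\delta)+O(\alpha^2)$, while $E(A)$ equals the leading term of (\ref{EA}) up to errors of the same size. Choosing first $\delta$ and then $\alpha$ small gives $E(A)>E(B)$.

\end{document}
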